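\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\qbit}{\kw{qbit}}
\newcommand{\bit}{\kw{bit}}
\newcommand{\Str}{\kw{Str}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\jd}[3]{\langle #1\rangle\,#2\,\langle #3\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fold}{\mathrm{fold}}
\newcommand{\unfold}{\mathrm{unfold}}
\newcommand{\Halt}{\mathrm{Halt}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{s}}
\newcommand{\spa}{\mathbin{\overline{\otimes}}}
\newcommand{\lang}{$\nu$QPL}

\begin{document}

\title{Quantum Programming with Coinductive Datatypes: Sharing and the Categorical Tensor Product}
\author{Claude}
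\date{Autonomous unpublished manuscript}
\titlerunning{Quantum Programming with Coinductive Datatypes}
\institute{}
\maketitle

\begin{abstract}
Coinductive datatypes describe infinite structures, such as streams and trees, which a program inspects one finite part at a time. We show how to interpret them in von Neumann algebras. The usual spatial tensor product cannot be used: we prove that it supports neither the copying of a random bit stream nor a pair of streams holding infinitely many Bell pairs. We use the categorical tensor product of Guichardet and Dauns instead, and we prove that it extends to normal completely positive subunital maps, which answers a question of Cho and Westerbaan. We then show that inductive and coinductive types, nested in any way, denote initial algebras and final coalgebras among all quantum channels, and that every classical type can be copied. This gives a sound and computationally adequate semantics for a lazy first-order quantum language with measurement and recursion. The semantics is fully abstract for closed programs of every type.
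\end{abstract}

\section{Introduction}

\emph{Quantum programming languages} combine classical control with data that may be entangled and may not be copied. A well-established way to give them a meaning is to interpret types as \emph{W*-algebras} (von Neumann algebras) and programs as normal completely positive maps. This approach accounts for recursion~\cite{cho}, higher-order functions~\cite{cw-lambda} and inductive datatypes~\cite{pprz}. A value of an inductive datatype holds finitely many qubits. A source of entangled photons or a quantum random number generator, however, has no last output. Its natural type is a \emph{stream}, the simplest \emph{coinductive} datatype. This paper extends the W*-algebraic approach to such types.

Two small programs show the difficulty. The first generates a stream of fair coin tosses and copies it. The second generates a stream of Bell pairs and unzips it into two streams of qubits. Both are easy to run lazily. Yet the models just mentioned combine systems using the \emph{spatial} tensor product, and we prove that neither program has an interpretation there, whichever algebras are chosen for the streams (Theorem~\ref{thm:spatial}).

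Cho and Westerbaan~\cite{cw-dup} showed that only the discrete algebras $\ell^\infty(X)$ can be copied with respect to the spatial tensor product. They also discuss the \emph{categorical} tensor product~\cite{guichardet,dauns}, for which every commutative W*-algebra can be copied. That product is defined by a universal property for homomorphisms, and they leave open whether it extends to a functor on completely positive subunital maps~\cite[\S5.1]{cw-dup}. Such an extension is needed before one can interpret programs. We show that it exists and is Scott-continuous (Theorem~\ref{thm:tensor}).

Our main result is that the resulting model has all nested inductive and coinductive types (Theorem~\ref{thm:fix}). Their universal properties hold with respect to all \emph{channels}, that is, all causal maps. A stream may therefore be produced by a process which keeps a quantum memory, entangles it with its outputs and measures it. The delicate point is nesting. A coinductive type is the limit of a countable chain, whereas an inductive type built on top of it may need a transfinite construction, and we must show that this construction again preserves limits of chains.

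We apply these results to \lang, an extension of Selinger's language QPL~\cite{selinger} with nested datatypes, lazy generators and copying at all classical types. We prove that lazy evaluation is productive, that the semantics is sound and adequate, and that two closed programs have the same denotation exactly when no test separates them.

\section{Syntax of \lang}\label{sec:syntax}

The core of the language follows the presentation of QPL in~\cite{pprz}. Types are given by
\[ A,B ::= X \mid I \mid \qbit \mid A+B \mid A\otimes B \mid \mu X.A \mid \nu X.A . \]
We let $\sigma$ range over $\mu$ and $\nu$, and we write $\Theta\vdash A$ when the free variables of $A$ belong to the list $\Theta$. A type is \emph{classical} if $\qbit$ does not occur in it.

\begin{example}
We put $\bit\equiv I+I$ and $\Str(A)\equiv\nu X.A\otimes X$. The type $\nu X.\qbit\otimes X\otimes X$ describes infinite binary trees of qubits. The type $\mu X.\qbit+\Str(X)$ describes well-founded, infinitely branching trees. The type $\nu X.\mu Y.(\qbit\otimes X)+Y$ describes a source which may pause, but only for finitely many steps at a time.
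\end{example}

A \emph{context} $\Gamma$ is a finite set of variables with closed types. A \emph{statement} $s:\Delta\to\Sigma$ consumes the variables of $\Delta$ and produces those of a disjoint context $\Sigma$. The statements are listed in Figure~\ref{fig:syntax}. The first five are \emph{constructors}, written generically as $y=k(x_1,\dots,x_r)$ with $r\le2$. A \emph{term} is a list of statements, and $\kw{skip}$ is the empty list. The formation rules are
\[ \frac{}{\jd{\Gamma}{\kw{skip}}{\Gamma}}\qquad\qquad
\frac{s:\Delta\to\Sigma\qquad\jd{\Gamma,\Sigma}{M}{\Gamma'}}{\jd{\Gamma,\Delta}{s;M}{\Gamma'}} . \]
Terms are kept in single-assignment form, and local variables are renamed silently to maintain this. We fix a finite set of mutually recursive \emph{procedures} $f$, each with a body $\jd{\Delta_f}{M_f}{\Sigma_f}$. While loops are a special case. A term or statement is \emph{lazy} if it contains no procedure call, and \emph{strict} otherwise.

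\begin{figure}[t]
\centering\small
$\begin{array}{l@{\qquad}l@{\qquad}l}
\text{Statement}&\text{Consumes}&\text{Produces}\\\hline
y=*& &y:I\\
y=\kw{left}\ x&x:A&y:A+B\\
y=\kw{right}\ x&x:B&y:A+B\\
y=(x_1,x_2)&x_1:A,\ x_2:B&y:A\otimes B\\
y=\kw{fold}\ x&x:A[\sigma X.A/X]&y:\sigma X.A\\\hline
q=\kw{new}& &q:\qbit\\
\bar q'=U\bar q&\bar q:\qbit,\dots,\qbit&\bar q':\qbit,\dots,\qbit\\
b=\kw{measure}\ q&q:\qbit&b:\bit\\\hline
z=x\quad(\text{a \emph{move}})&x:A&z:A\\
\kw{discard}\ x&x:A&\\
(z_1,z_2)=y&y:A\otimes B&z_1:A,\ z_2:B\\
z=\kw{unfold}\ y&y:\sigma X.A&z:A[\sigma X.A/X]\\
\kw{case}\ y\ \kw{of}\ \{x_1.M_1\mid x_2.M_2\}&\Delta,\ y:A_1+A_2&\Sigma\\
(z,z')=\kw{copy}\ y&y:P&z:P,\ z':P\\
(z,z')=\kw{unzip}\ x&x:\Str(A\otimes B)&z:\Str(A),\ z':\Str(B)\\
z=\kw{gen}^B_G\ x&x:B[S/X]&z:B[\nu X.A/X]\\
\bar z=f(\bar x)&\Delta_f&\Sigma_f
\end{array}$
\caption{Statements of \lang, up to renaming. Here $U$ is a unitary, $P$ is classical and $\jd{\Delta,x_i:A_i}{M_i}{\Sigma}$. For $\kw{gen}$ we require $X\vdash A$, $X\vdash B$ and a lazy term $\jd{x:S}{G}{x':A[S/X]}$ with $x\ne x'$.}
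\label{fig:syntax}
\end{figure}

The statement $z=\kw{gen}^X_G\,x$ is coiteration. It turns a seed $x:S$ into an element of $\nu X.A$, using $G$ to produce one layer together with new seeds. For general $B$ it does this at every $X$-position of $B$. Statements carry their types as annotations, which we omit.

\begin{example}\label{ex:programs}
Take $S=I$. Let $G$ discard its seed, prepare a qubit, apply the Hadamard gate, measure, and return the outcome paired with $*$. Running $\kw{gen}^X_G$ and then $\kw{copy}$ gives a closed term $\mathtt{Coins}$ with two outputs of type $\Str(\bit)$. If $G$ returns a Bell pair instead, then $\kw{gen}^X_G$ followed by $\kw{unzip}$ gives a closed term $\mathtt{Bell}$ with two outputs of type $\Str(\qbit)$.
\end{example}

\section{Operational Semantics of \lang}\label{sec:operational}

The machine suspends lazy statements and executes them when their results are needed.

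\paragraph{Heaps.}
A \emph{heap} is a pair $(H\mid\rho)$, where $\jd{Q}{H}{\Gamma}$ is a lazy term, the \emph{register} $Q$ consists of variables of type $\qbit$, and $\rho$ is a positive operator of trace at most $1$ on $\bigotimes_{q\in Q}\mathbb C^2$. A variable is \emph{ready} if it belongs to $Q$ or is produced by a constructor of $H$.

\begin{figure}[t]
\centering\small
$\begin{array}{c@{\quad}l@{\ \ \triangleright\ \ }l}
(1)&y=(x_1,x_2);\ (z_1,z_2)=y&z_1=x_1;\ z_2=x_2\\
(2)&y=\kw{fold}\ x;\ z=\kw{unfold}\ y&z=x\\
(3)&y=k_i(x);\ \kw{case}\ y\ \kw{of}\ \{x_1.M_1\mid x_2.M_2\}&x_i=x;\ M_i\\
(4)&y=k(\bar x);\ (z,z')=\kw{copy}\ y&[(u_i,u_i')=\kw{copy}\ x_i]_i;\ z=k(\bar u);\ z'=k(\bar u')\\
(5)&y=k(\bar x);\ z=\kw{gen}^B_G\ y&[u_i=\kw{gen}^{B_i}_G\ x_i]_i;\ z=k(\bar u)\\
(6)&z=\kw{gen}^B_G\ x\quad(B=I\text{ or }\qbit)&z=x\\
(7)&z=\kw{gen}^X_G\ x&G;\ t=\kw{gen}^A_G\ x';\ z=\kw{fold}\ t\\
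(8)&(z,z')=\kw{unzip}\ x&
\begin{array}[t]{@{}l}
t=\kw{unfold}\ x;\ (p,x')=t;\ (a,a')=p;\\
(u,u')=\kw{unzip}\ x';\ v=(a,u);\ v'=(a',u');\\
z=\kw{fold}\ v;\ z'=\kw{fold}\ v'
\end{array}
\end{array}$
\caption{Contractions. In (3), $k_1=\kw{left}$ and $k_2=\kw{right}$. In (5), $B$ is a sum, a tensor or a fixpoint type, and the $B_i$ are the argument types of $k$ at $B$. Brackets denote a list of statements.}
\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} gives the \emph{contractions}, whose right-hand sides are called \emph{reducts}. The second statement on the left of (1)--(5) \emph{needs} its input $y$. Unitaries and measurements need all of their inputs. Other statements need none. A statement whose needed inputs are ready \emph{fires} as follows.
\begin{itemize}
\item A statement covered by Figure~\ref{fig:rules} is replaced by its reduct. In (1)--(5), the constructor producing $y$, which may occur anywhere earlier in $H$, is deleted.
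\item A move $z=x$ is deleted, and $x$ is renamed to $z$.
\item $q=\kw{new}$ is deleted, and $q$ joins the register in state $|0\rangle\langle0|$.
\item $\bar q'=U\bar q$ is deleted, $U$ is applied to the qubits $\bar q$ of $\rho$, and these are renamed to $\bar q'$.
\item $b=\kw{measure}\ q$ fires in two ways. It is replaced by $u=*;\,b=\kw{left}\ u$ or by $u=*;\,b=\kw{right}\ u$. The qubit leaves the register, and $\rho$ becomes ${}_q\langle0|\rho|0\rangle_q$ or ${}_q\langle1|\rho|1\rangle_q$, respectively.
\end{itemize}
Constructors and discards never fire. Suppose that $y$ is not ready, and let $s$ be the statement producing it. The \emph{redex} of $y$ is $s$ if all needed inputs of $s$ are ready. Otherwise it is the redex of the first needed input which is not. This is well defined, because the search moves backwards through $H$.

\begin{theorem}[Productivity]\label{thm:productive}
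Let $y$ be an output of a heap. If the redex of $y$ is fired repeatedly, then $y$ becomes ready after finitely many steps, whatever the measurement outcomes are.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:productive}.\qed
\end{proof}

\paragraph{Program configurations.}
A \emph{configuration} is a triple $\mathcal C=(M\mid H\mid\rho)$, where $(H\mid\rho)$ is a heap with outputs $\Gamma$ and $\jd{\Gamma}{M}{\Sigma}$. It is \emph{terminal} if $M=\kw{skip}$. Otherwise $M=s;M'$, and the steps $\mathcal C\leadsto\mathcal D$ are determined by $s$.
\begin{description}
\item[(suspend)] If $s$ is lazy, it is moved to the end of $H$.
\item[(call)] If $s$ is a call, it is replaced by the procedure body.
\item[(branch)] If $s$ is a strict $\kw{case}$ on a ready variable, then the constructor producing that variable is deleted from $H$, and $s$ is replaced by the reduct of (3).
\item[(force)] If $s$ is a strict $\kw{case}$ on a variable which is not ready, then the redex of that variable fires.
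\end{description}
These steps preserve well-formedness and the context $\Sigma$. A non-terminal configuration has two successors if a measurement fires, and one otherwise. Probabilities are recorded in the trace of $\rho$, which we denote by $\tr(\mathcal C)$.

\paragraph{Probability of termination.}
Let $\Run(\mathcal C)$ be the set of reduction sequences $r$ from $\mathcal C$ to a terminal configuration $\last(r)$. We put
\[ \Halt(\mathcal C)=\sum_{r\in\Run(\mathcal C)}\tr(\last(r)). \]
When $\tr(\mathcal C)=1$, this is the probability that $\mathcal C$ terminates. For a closed term we write $\Halt(M)=\Halt(M\mid\kw{skip}\mid1)$.

\section{W*-algebras}\label{sec:model}

We now construct the model. We use standard facts about operator algebras, for which we refer to~\cite{takesaki}. All algebras and $*$-homomorphisms are unital, and the zero algebra is allowed. Density and closure in a W*-algebra refer to the $\sigma$-weak topology, and a linear map is \emph{normal} if it is continuous for that topology.

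\paragraph{Three categories.}
The category $\CC$ has W*-algebras as objects. A morphism $f:A\to B$ is a normal completely positive map $f^*:B\to A$ with $f^*(1)\le1$. It is a \emph{channel} if $f^*(1)=1$. Channels form a subcategory $\Ch$, and the morphisms for which $f^*$ is a $*$-homomorphism form a further subcategory $\VV$. Direct sums, written $+$, are coproducts in all three. The algebra $I=\mathbb C$ is terminal in $\Ch$ and in $\VV$, and we write $\diamond:A\to I$ for the unique channel.

Put $f\le g$ when $g^*-f^*$ is completely positive. Cho~\cite{cho} showed that every homset of $\CC$ is then a directed-complete partial order with least element $0$, that directed suprema are pointwise $\sigma$-weak limits, and that composition and copairing are Scott-continuous.

\paragraph{Extending completely positive maps.}
Tensor products and limits will both come from one construction.

\begin{lemma}\label{lem:extend}
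Let $\mathfrak A$ be a C*-algebra generated by the ranges of $*$-homomorphisms $j_i:A_i\to\mathfrak A$, where the $A_i$ are W*-algebras. Call a map $\theta$ from $\mathfrak A$ to a W*-algebra \emph{admissible} if every $\theta j_i$ is normal.
\begin{enumerate}
\item There are a W*-algebra $E$ and an admissible $*$-homomorphism $\eta:\mathfrak A\to E$ with dense range, such that every admissible $*$-homomorphism equals $\bar\theta\eta$ for a unique normal $*$-homomorphism $\bar\theta$.
\item Suppose that either (a) the ranges of distinct $j_i$ commute, or (b) $i$ ranges over $\mathbb N$ and $j_i=j_{i+1}h_i$ for normal $*$-homomorphisms $h_i$. Then every admissible completely positive map equals $\bar\theta\eta$ for a unique normal completely positive map $\bar\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\eta$ be the direct sum of all admissible GNS representations of $\mathfrak A$, and let $E=\eta(\mathfrak A)''$. An admissible representation is a direct sum of admissible cyclic ones. Each of these is equivalent to a summand of $\eta$, so the representation extends normally to $E$. By density, the extension is unique and takes values in any von Neumann algebra containing the original range.

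(2) Let $\theta:\mathfrak A\to B\subseteq\mathcal B(K)$ be admissible and completely positive. Take a minimal Stinespring dilation $\theta=V^*\pi(-)V$ on a Hilbert space $L$, so that $\pi(\mathfrak A)VK$ spans a dense subspace of $L$. It suffices to show that $\pi$ is admissible. Then $\bar\theta=V^*\bar\pi(-)V$ is normal and completely positive, and density shows that it is unique and takes values in $B$.

Write $\omega_\xi$ for the vector functional of $\xi\in L$, and let
\[ L_i=\{\xi\in L\mid\omega_\xi\pi j_i\text{ is normal}\}. \]
A positive functional dominated by a normal one is normal, and so is a norm limit of normal functionals. Since $\omega_{\xi+\zeta}\le2\omega_\xi+2\omega_\zeta$, the set $L_i$ is a closed subspace. It contains $VK$, because $\theta j_i$ is normal. It is invariant under $\pi j_i(A_i)$, because $x\mapsto a^*xa$ is normal. It is invariant under every $t$ commuting with $\pi j_i(A_i)$, because $\omega_{t\xi}\pi j_i\le\|t\|^2\omega_\xi\pi j_i$.

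In case (a), $L_i$ is therefore invariant under $\pi(\mathfrak A)$, and minimality gives $L_i=L$. In case (b), for $k\ge i$ we have $\pi j_k(A_k)VK\subseteq L_k\subseteq L_i$. The union of the $j_k(A_k)$ is norm dense in $\mathfrak A$, so again $L_i=L$.\qed
\end{proof}

\paragraph{The categorical tensor product.}
Let $A\boxtimes B$ be the algebra $E$ obtained from the two canonical maps into the maximal C*-tensor product $A\otimes_{\max}B$, and put $a\boxtimes b=\eta(a\otimes b)$. Normal $*$-homomorphisms out of $A\boxtimes B$ correspond to pairs of normal $*$-homomorphisms out of $A$ and $B$ with commuting ranges. This is the tensor product of Guichardet and Dauns~\cite{guichardet,dauns}. On finite-dimensional algebras it is the ordinary one.

\begin{theorem}\label{thm:tensor}
The product $\boxtimes$ extends to a symmetric monoidal structure on $\CC$, with unit $I$, such that
\[ (f\boxtimes g)^*(a\boxtimes b)=f^*(a)\boxtimes g^*(b). \]
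It restricts to $\Ch$ and $\VV$. It is additive and Scott-continuous in each argument, and it distributes over $+$.
\end{theorem}
\begin{proof}
Let $\varphi:A'\to A$ and $\psi:B'\to B$ be normal and completely positive. The tensor product of two completely positive maps extends to a completely positive map between the maximal C*-tensor products~\cite[Theorem 3.5.3]{bo}. Following it by $\eta$ gives $\theta:A'\otimes_{\max}B'\to A\boxtimes B$. The map
\[ a\mapsto\theta(a\otimes1)=(\varphi(a)\boxtimes1)(1\boxtimes\psi(1)) \]
is normal, and likewise in the other variable. Lemma~\ref{lem:extend}(2a) gives a normal completely positive map $\varphi\boxtimes\psi$ satisfying the stated formula. Its value at $1$ is the product of the commuting elements $\varphi(1)\boxtimes1$ and $1\boxtimes\psi(1)$. So it is subunital, or unital, if both factors are. By Lemma~\ref{lem:extend}(1) it is a $*$-homomorphism if both factors are.

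Both $(A\boxtimes B)\boxtimes C$ and $A\boxtimes(B\boxtimes C)$ are universal for commuting triples of normal $*$-homomorphisms. This gives the associator, and the unitors and symmetry arise in the same way. Elementary tensors span a dense subspace of every iterated product. Functoriality, naturality, coherence and additivity hold on elementary tensors, and hence everywhere.

Additivity implies monotonicity. If $\varphi$ is the supremum of a directed family $\varphi_i$, then the supremum of the $\varphi_i\boxtimes\psi$ is a normal map sending $a\boxtimes b$ to $\lim_i\varphi_i(a)\boxtimes\psi(b)=\varphi(a)\boxtimes\psi(b)$. It therefore equals $\varphi\boxtimes\psi$.

Finally, a commuting pair of normal $*$-homomorphisms from $A$ and $B+B'$ into $C$ amounts to a projection $p\in C$, a commuting pair from $A,B$ into $pCp$, and one from $A,B'$ into $(1-p)C(1-p)$. Hence the canonical map $(A\boxtimes B)+(A\boxtimes B')\to A\boxtimes(B+B')$ is invertible in $\VV$.\qed
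\end{proof}

\paragraph{Limits of chains.}
By a \emph{chain} we mean a diagram $A_0\leftarrow A_1\leftarrow\cdots$ in $\VV$.

\begin{proposition}\label{prop:limits}
Every chain has a limit $(\pi_k:A\to A_k)_k$ in $\VV$, and the union of the ranges of the $\pi_k^*$ is dense in $A$. This cone is also a limit in $\Ch$. The functors $+$ and $\boxtimes$ preserve limits of chains.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:extend} to the C*-inductive limit $\mathfrak A$ of the $A_k$. A compatible family of $*$-homomorphisms, or of unital completely positive maps, induces a map of the same kind on $\mathfrak A$. This map is admissible if the members of the family are normal. Parts (1) and (2b) thus give the two universal properties.

Let $B$ be the limit of a second chain. A compatible family of normal $*$-homomorphisms on the $A_k\boxtimes B_k$ amounts to normal $*$-homomorphisms on $A$ and $B$ which commute at every stage. By density, this means that they commute. A compatible family $A_k+B_k\to C$ amounts to one projection $p$, the image of $(1,0)$, and compatible families into $pCp$ and $(1-p)C(1-p)$. These are the universal properties of $A\boxtimes B$ and $A+B$.\qed
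\end{proof}

\paragraph{Initial algebras and final coalgebras.}
To treat nested types we need a class of functors closed under both kinds of fixpoint. Call a morphism $m:B\to A$ of $\VV$ a \emph{summand} if $m^*$ is surjective. Its \emph{support} is the central projection $\supp(m)\in A$ with $\ker m^*=(1-\supp(m))A$. Up to isomorphism, $m$ is the inclusion $\iota_z:zA\to A$, where $z=\supp(m)$ and $\iota_z^*(a)=za$. Summands are monomorphisms in $\Ch$. A commuting square $f\circ m=m'\circ f'$ in $\VV$ is \emph{exact} if $m$ and $m'$ are summands and
\[ f^*(\supp(m'))=\supp(m). \]
This is a real restriction, since $f^*$ need not send central projections to central projections.

\begin{definition}\label{def:regular}
A functor $F:\Ch^n\to\Ch$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] it maps $\VV^n$ into $\VV$;
\item[(R2)] it preserves limits of chains;
\item[(R3)] it sends tuples of summands to summands, and tuples of exact squares to exact squares.
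\end{enumerate}
\end{definition}

\begin{theorem}[Fixpoints]\label{thm:fix}
\begin{enumerate}
\item Constant functors, projections, $+$ and $\boxtimes$ are regular, and regular functors are closed under composition.
\item If $F:\Ch^{n+1}\to\Ch$ is regular, then every endofunctor $F(\bar A,-)$ of $\Ch$ has an initial algebra $\mu F(\bar A)$ and a final coalgebra $\nu F(\bar A)$. Their structure maps are isomorphisms in $\VV$, and the canonical morphism $\mu F(\bar A)\to\nu F(\bar A)$ is a summand.
\item The induced functors $\mu F,\nu F:\Ch^n\to\Ch$ are regular.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:fix}.\qed
\end{proof}

We write $\fold:F(\bar A,\sigma F(\bar A))\to\sigma F(\bar A)$ for the structure isomorphism and $\unfold$ for its inverse. Both are natural in $\bar A\in\Ch^n$.

\begin{remark}
Finality cannot be extended from $\Ch$ to $\CC$. In $\CC$, the zero map is a morphism between any two coalgebras of $M_2(\mathbb C)\boxtimes-$, so a final one satisfies $\id=0$. This is why the body of a generator may not call procedures, which might diverge.
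\end{remark}

\section{Denotational Semantics of \lang}\label{sec:den}

\subsection{Interpretation of types}

A type $\Theta\vdash A$ denotes a regular functor $\sem{\Theta\vdash A}:\Ch^{|\Theta|}\to\Ch$. Variables denote projections, $I$ and $\qbit$ denote the constants $\mathbb C$ and $M_2(\mathbb C)$, the connectives $+$ and $\otimes$ denote $+$ and $\boxtimes$, and
\[ \sem{\Theta\vdash\sigma X.A}=\sigma\sem{\Theta,X\vdash A}. \]
This is well defined by Theorem~\ref{thm:fix}. A closed type denotes a W*-algebra $\sem A$. The fixpoints constructed in Appendix~\ref{app:fix} depend only on the endofunctor $F(\bar A,-)$, so induction on $A$ gives
\begin{equation}\label{eq:subst}
\sem{\Theta\vdash A[B/X]}=\sem{\Theta,X\vdash A}\circ\langle\mathrm{Id},\sem{\Theta\vdash B}\rangle.\tag{S}
\end{equation}

\begin{example}
The algebra $\sem{\Str(A)}$ is the limit of the powers $\sem A^{\boxtimes k}$. If $\sem A$ is finite-dimensional, every representation of the C*-inductive limit is admissible. Hence $\sem{\Str(\bit)}$ is the bidual of $C(2^{\mathbb N})$, whose normal states are the Borel probability measures on Cantor space. Similarly, $\sem{\Str(\qbit)}$ is the bidual of the C*-algebra $\bigotimes_{\mathbb N}M_2(\mathbb C)$, whose normal states are all the states of an infinite spin chain.
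\end{example}

\subsection{Copying and unzipping}

If $A$ is commutative, the pair $(\id_A,\id_A)$ has commuting ranges. It induces a morphism $\triangle_A:A\to A\boxtimes A$ of $\VV$ with $\triangle_A^*(a\boxtimes b)=ab$.

\begin{proposition}\label{prop:copy}
Every closed classical type denotes a commutative algebra. On commutative algebras, $(\triangle,\diamond)$ is a cocommutative comonoid structure which is preserved by all morphisms of $\VV$, and $\triangle_{A\boxtimes B}$ is $\triangle_A\boxtimes\triangle_B$ up to symmetry.
\end{proposition}
\begin{proof}
Sums and summands of commutative algebras are commutative. By density, so are their tensor products and limits of chains. The constructions of Appendix~\ref{app:fix} use only these operations. By induction, an open classical type therefore sends commutative algebras to commutative algebras. The equations hold on elementary tensors, because multiplication is associative, commutative, unital and preserved by $*$-homomorphisms.\qed
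\end{proof}

Unfolding both streams and reordering the factors makes $\sem{\Str(A)}\boxtimes\sem{\Str(B)}$ a coalgebra of $\sem{A\otimes B}\boxtimes-$. Let $\mathrm{zip}$ be its unique morphism to $\sem{\Str(A\otimes B)}$.

\begin{proposition}\label{prop:zip}
The morphism $\mathrm{zip}$ is an isomorphism of coalgebras.
\end{proposition}
\begin{proof}
By induction on $k$, the composite $\pi_k\circ\mathrm{zip}$ is $\pi_k\boxtimes\pi_k$ up to a permutation of factors. The latter maps form a limit cone by Proposition~\ref{prop:limits}.\qed
\end{proof}

\subsection{Interpretation of terms and configurations}

A context denotes the $\boxtimes$-product of its types. Given a morphism $\sem{\Delta_f}\to\sem{\Sigma_f}$ of $\CC$ for each procedure, we interpret statements as follows, suppressing coherence isomorphisms.
\begin{itemize}
\item Moves, $*$, pairing and unpairing are identities. The constructors $\kw{left}$ and $\kw{right}$ are the coproduct injections.
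\item $\kw{fold}$, $\kw{unfold}$, $\kw{discard}$, $\kw{copy}$ and $\kw{unzip}$ denote $\fold$, $\unfold$, $\diamond$, $\triangle$ and $\mathrm{zip}^{-1}$.
\item $\kw{new}$, $U$ and $\kw{measure}$ denote the channels given by $a\mapsto\langle0|a|0\rangle$, by $a\mapsto U^*aU$ and by $(\lambda_0,\lambda_1)\mapsto\mathrm{diag}(\lambda_0,\lambda_1)$.
\item $\kw{case}$ is distributivity followed by $[\sem{M_1},\sem{M_2}]$. A call denotes the given morphism.
\item $\kw{gen}^B_G$ denotes $\sem{X\vdash B}(h)$, where $h:\sem S\to\sem{\nu X.A}$ is the unique coalgebra morphism from $\sem G:\sem S\to\sem{X\vdash A}(\sem S)$.
\end{itemize}
For terms we put $\sem{\kw{skip}}=\id$ and $\sem{s;M}=\sem M\circ(\id\boxtimes\sem s)$. A simultaneous induction shows that lazy terms denote channels and do not depend on the procedures, so the clause for $\kw{gen}$ makes sense.

By Theorem~\ref{thm:tensor}, every term depends Scott-continuously on the procedures. We interpret the procedures by the least solution of the equations $f=\sem{M_f}$. Finally, we put
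\[ \sem{(M\mid H\mid\rho)}=\sem M\circ\sem H\circ\hat\rho\ :\ I\to\sem\Sigma,\qquad\text{where }\hat\rho^{\,*}(a)=\tr(\rho a). \]

\subsection{Soundness, adequacy and full abstraction}

\begin{theorem}[Soundness]\label{thm:sound}
If $\mathcal C$ is not terminal, then $\sem{\mathcal C}=\sum_{\mathcal C\leadsto\mathcal D}\sem{\mathcal D}$.
\end{theorem}
\begin{proof}
The rule (suspend) is associativity of composition, and (call) is the fixpoint equation. Since $\CC$ is symmetric monoidal, adjacent statements with no common variable may be exchanged. We may thus assume that the constructor in a contraction immediately precedes the statement consuming it, and that a quantum statement which fires comes first in $H$.

Contractions (1), (2) and (6), and the firing of a move, are immediate. Contraction (3), which also covers (branch), is the coproduct equation. Contraction (4) follows from Proposition~\ref{prop:copy}, because constructors denote morphisms of $\VV$. Contraction (5) is the naturality of the constructors with respect to $h$, together with (S). Contraction (7) is the equation $h=\fold\circ\sem{X\vdash A}(h)\circ\sem G$. Contraction (8) says that $\mathrm{zip}^{-1}$ is a coalgebra morphism.

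The rules for $\kw{new}$ and $U$ are identities between matrices. For a measurement with resulting operators $\rho_0$ and $\rho_1$, we have
\[ (\sem{\kw{measure}}\boxtimes\id)\circ\hat\rho=(\sem{\kw{left}}\boxtimes\id)\circ\hat\rho_0+(\sem{\kw{right}}\boxtimes\id)\circ\hat\rho_1 \]
in finite dimension, and composition is additive.\qed
\end{proof}

\begin{theorem}[Big-step Invariance]\label{thm:bigstep}
For every configuration,
\[ \sem{\mathcal C}=\sum_{r\in\Run(\mathcal C)}\sem{\last(r)}, \]
where the sum is the supremum of its finite partial sums.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:bigstep}.\qed
\end{proof}

A terminal configuration may hold suspended computations which are never run. Because these denote channels, they do not affect the total probability.

\begin{theorem}[Adequacy]\label{thm:adequacy}
For every configuration, $\sem{\mathcal C}^*(1)=\Halt(\mathcal C)$.
\end{theorem}
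\begin{proof}
For a terminal configuration we have $\hat\rho^{\,*}(\sem H^*(1))=\tr(\rho)$. Now evaluate Theorem~\ref{thm:bigstep} at $1$.\qed
\end{proof}

\begin{theorem}[Full Abstraction]\label{thm:fa}
Let $\jd{\cdot}{M}{x:A}$ and $\jd{\cdot}{N}{x:A}$. Then $\sem M=\sem N$ if and only if $\Halt(M;T)=\Halt(N;T)$ for every term $\jd{x:A}{T}{\cdot}$, where $T$ may use additional procedures.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:fa}.\qed
\end{proof}

\subsection{The spatial tensor product does not suffice}

Run either program of Example~\ref{ex:programs} and read the first $n$ entries of each output, measuring them in the case of $\mathtt{Bell}$. For every $u\in\{0,1\}^n$, both readings equal $u$ with probability $2^{-n}$. A model based on the spatial product $\spa$ would assign algebras $A$ and $B$ to the two outputs, a normal functional on $A\spa B$ to the program, and positive subunital maps $\mathbb C^{2^n}\to A$ and $\mathbb C^{2^n}\to B$ to the readings. No such assignment gives the right probabilities.

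\begin{theorem}\label{thm:spatial}
Let $A$ and $B$ be W*-algebras and let $\omega$ be a normal positive functional on $A\spa B$. For all sufficiently large $n$, there are no positive elements $a_u\in A$ and $b_u\in B$, indexed by $u\in\{0,1\}^n$, such that
\[ \sum_ua_u\le1,\qquad\sum_ub_u\le1,\qquad\omega(a_u\otimes b_u)=2^{-n}\text{ for all }u. \]
\end{theorem}
\begin{proof}
We may assume $\omega\ne0$. Represent $A$ on $K$ and $B$ on $L$. Then $\omega$ is a norm-convergent sum of vector functionals on $K\otimes L$. So there is a finite sum $\omega'$ of functionals $\omega_\zeta$, with each $\zeta$ in the algebraic tensor product, such that $\|\omega-\omega'\|\le1/4$. For $\zeta=\sum_{i=1}^r\xi_i\otimes\xi_i'$, the Cauchy--Schwarz inequality gives $\omega_\zeta\le r\sum_i\omega_{\xi_i}\otimes\omega_{\xi_i'}$. Hence $\omega'\le\alpha\otimes\beta$ for some normal positive functional $\alpha$ and some normal state $\beta$, neither of which depends on $n$.

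Suppose that the $a_u$ and $b_u$ exist. The set $W=\{u\mid\alpha(a_u)>1/4\}$ has at most $4\alpha(1)$ elements. Let $x=\sum_{u\notin W}a_u\otimes b_u$, so that $0\le x\le1$. Then
\[ 1-|W|\,2^{-n}=\omega(x)\le\tfrac14+\sum_{u\notin W}\alpha(a_u)\beta(b_u)\le\tfrac12 . \]
This is impossible once $2^n>8\alpha(1)$.\qed
\end{proof}

\section{Conclusion and Related Work}

Cho~\cite{cho} gave the W*-algebraic semantics of QPL, and P\'echoux, Perdrix, Rennela and Zamdzhiev~\cite{pprz} extended it to inductive datatypes. Both use the spatial tensor product. From~\cite{pprz} we take the formulation of big-step invariance and the derivation of adequacy from it by causality. Its proof by finitary approximants goes back to~\cite{psv}. In our setting that proof also needs Theorem~\ref{thm:productive}. Recursive types have been modelled in enriched presheaves~\cite{ta} and in quantum cpos~\cite{klm}. There, function types can encode suspended streams, but a single recursive type former is interpreted, rather than distinct least and greatest fixpoints. Lemonnier~\cite{lemonnier} studies guarded recursion under quantum control.

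Quantum streams also appear in diagrammatic languages for synchronous processes~\cite{cdp}, and monoidal streams~\cite{dfr} give a general account of such processes. In physics, the states produced by iterating a channel with finite-dimensional memory are the finitely correlated states of~\cite{fnw}. They are instances of our coiteration. That infinitely many Bell pairs do not fit in a tensor product of Hilbert spaces is known from~\cite{ksw}. Theorem~\ref{thm:spatial} is a statement of the same kind which also covers classical correlations.

For classical probability, final coalgebras among Markov kernels are studied in~\cite{kk} and, for higher-order lazy programs, in~\cite{wqbs}. Infinite tensor products are axiomatised in~\cite{fr}, and Furber~\cite{furber} treats commutative W*-algebras as a Markov category. Fritz and Lorenzin~\cite{fl} use the maximal C*-tensor product to tensor completely positive maps between Pedersen--Baire envelopes of C*-algebras. Theorem~\ref{thm:tensor} starts from the same C*-algebraic fact and applies to arbitrary W*-algebras. Our regular functors play the role which containers~\cite{aag} play for nested types over sets, and contraction (4) is the duplication rule of interaction nets~\cite{lafont}.

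In summary, we extended the categorical tensor product to completely positive maps, and we showed that the resulting model has all nested inductive and coinductive datatypes and is adequate for a lazy quantum language. The model has two limitations. The categorical tensor product is not closed on $\VV$~\cite{kornell}, so we do not interpret function types. We have also proved full abstraction only for closed programs. For programs which take infinite data as input, the question depends on which inputs are definable, and we do not settle it here.

\begin{thebibliography}{99}
\bibitem{aag} Abbott, M., Altenkirch, T., Ghani, N.: Containers: constructing strictly positive types. Theor. Comput. Sci. 342, 3--27 (2005)
\bibitem{adamek} Ad\'amek, J.: Free algebras and automata realizations in the language of categories. Comment. Math. Univ. Carolin. 15, 589--602 (1974)
\bibitem{bo} Brown, N.P., Ozawa, N.: C*-Algebras and Finite-Dimensional Approximations. AMS (2008)
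\bibitem{cdp} Carette, T., de Visme, M., Perdrix, S.: Graphical language with delayed trace: picturing quantum computing with finite memory. In: LICS (2021)
\bibitem{cho} Cho, K.: Semantics for a quantum programming language by operator algebras. New Gener. Comput. 34, 25--68 (2016)
\bibitem{cw-lambda} Cho, K., Westerbaan, A.: Von Neumann algebras form a model for the quantum lambda calculus. arXiv:1603.02133 (2016)
\bibitem{cw-dup} Cho, K., Westerbaan, A.: Duplicable von Neumann algebras. arXiv:1903.02963 (2019)
\bibitem{wqbs} Coinduction for stochastic processes in higher-order lazy probabilistic programming: semantics via the Ionescu--Tulcea extension theorem in $\omega$-Qbs. arXiv:2612.19431 (2026)
\bibitem{dauns} Dauns, J.: Categorical W*-tensor product. Trans. Amer. Math. Soc. 166, 439--456 (1972)
\bibitem{dfr} Di Lavore, E., de Felice, G., Rom\'an, M.: Monoidal streams for dataflow programming. In: LICS (2022)
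\bibitem{fnw} Fannes, M., Nachtergaele, B., Werner, R.F.: Finitely correlated states on quantum spin chains. Commun. Math. Phys. 144, 443--490 (1992)
\bibitem{fl} Fritz, T., Lorenzin, A.: Categories of abstract and noncommutative measurable spaces. arXiv:2504.13708 (2025)
\bibitem{fr} Fritz, T., Rischel, E.F.: Infinite products and zero-one laws in categorical probability. Compositionality 2 (2020)
\bibitem{furber} Furber, R.: Commutative W*-algebras as a Markov category. Extended abstract
\bibitem{guichardet} Guichardet, A.: Sur la cat\'egorie des alg\`ebres de von Neumann. Bull. Sci. Math. 90, 41--64 (1966)
\bibitem{kk} Kerstan, H., K\"onig, B.: Coalgebraic trace semantics for continuous probabilistic transition systems. Log. Methods Comput. Sci. 9(4) (2013)
\bibitem{ksw} Keyl, M., Schlingemann, D., Werner, R.F.: Infinitely entangled states. Quantum Inf. Comput. 3, 281--306 (2003)
\bibitem{kornell} Kornell, A.: Quantum collections. Int. J. Math. 28(12), 1750085 (2017)
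\bibitem{klm} Kornell, A., Lindenhovius, B., Mislove, M.: Quantum CPOs. arXiv:2109.02196 (2021)
\bibitem{lafont} Lafont, Y.: Interaction combinators. Inf. Comput. 137, 69--101 (1997)
\bibitem{lemonnier} Lemonnier, L.: The semantics of effects: centrality, quantum control and reversible recursion. Ph.D. thesis, arXiv:2406.07216 (2024)
\bibitem{psv} Pagani, M., Selinger, P., Valiron, B.: Applying quantitative semantics to higher-order quantum computing. In: POPL (2014)
\bibitem{pprz} P\'echoux, R., Perdrix, S., Rennela, M., Zamdzhiev, V.: Quantum programming with inductive datatypes: causality and affine type theory. arXiv:1910.09633 (2019)
\bibitem{selinger} Selinger, P.: Towards a quantum programming language. Math. Struct. Comput. Sci. 14, 527--586 (2004)
\bibitem{takesaki} Takesaki, M.: Theory of Operator Algebras I. Springer (2002)
\bibitem{ta} Tsukada, T., Asada, K.: Enriched presheaf model of Quantum FPC. In: POPL (2024)
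\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:productive}}\label{app:productive}

We assign to each lazy statement $s$ and each $n\in\mathbb N$ a \emph{lookahead} $\ell(s,n)$ and a \emph{cost} $c(s,n)$. Informally, to supply its outputs to depth $n$, the statement reads its inputs to depth at most $\ell(s,n)$ and causes at most $c(s,n)$ firings.

\paragraph{Demands.}
Give each output of a lazy term $R$ a natural number, its \emph{demand}, and propagate demands backwards as follows. The \emph{index} of a statement is the largest demand on its outputs, and each input of a statement $s$ of index $n$ receives the demand $\ell(s,n)$. The cost of $R$ is the sum of the costs of its statements at their indices. When all outputs have demand $n$, write $c(R,n)$ for this cost and $\ell(R,n)$ for the largest demand on an input. Empty maxima are $0$.

Put $\ell(s,0)=c(s,0)=0$. A discard always has index $0$. For $n\ge1$ define
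\[
\begin{array}{l@{\qquad}l@{\qquad}l}
s&\ell(s,n)&c(s,n)\\\hline
\text{constructor}&n-1&0\\
\text{move}&n&1\\
\kw{new},\ \text{unitary},\ \kw{measure}&1&1\\
\text{covered by Figure~\ref{fig:rules}}&1+\max_R\ell(R,n)&1+\max_Rc(R,n)
\end{array}
\]
where $R$ ranges over the reducts of $s$. Up to renaming there are at most two.

To see that this recursion is well founded, give rank $1$ to unpairing and $\kw{unfold}$, and rank $2$ to $\kw{copy}$ and $\kw{unzip}$. Give a $\kw{case}$ or a $\kw{gen}^B_G$ the least rank which exceeds $2$ and the ranks of all statements in its branches or in $G$. All other statements have rank $0$. Inspection of Figure~\ref{fig:rules} shows that each statement in a reduct of $s$ either has smaller rank than $s$, or has the same rank and reaches the outputs only through one or more constructors. In the second case its index is at most $n-1$. The definition thus proceeds by lexicographic induction on the rank and $n$. The same induction shows that $\ell$ and $c$ are monotone in $n$. Consequently, lowering demands on the outputs of a term increases neither its cost nor any other demand.

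\paragraph{Firing decreases the cost.}
Give $y$ demand $1$ and all other outputs of the heap demand $0$. A non-constructor of positive index gives positive demand to its inputs. So the redex $s$ of $y$ has some index $n\ge1$.

If $s$ is a move or a quantum statement, firing it lowers the cost by $1$ and leaves the other indices unchanged. Otherwise $s$ is replaced by a reduct $R$, whose outputs have demand at most $n$. Its cost is then at most $c(s,n)-1$, and its inputs have demand at most $\ell(s,n)-1$. Before the step, each of these inputs was an input of $s$ or of the deleted constructor, and so had demand at least $\ell(s,n)-1$. Hence the costs of earlier statements do not increase, and those of later statements are unchanged. Every firing therefore decreases the cost of the heap, which is a natural number.\qed

\section{Proof of Theorem~\ref{thm:fix}}\label{app:fix}

\subsection{Basic functors}

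Constants and projections are clearly regular, and regularity is preserved by composition. For $+$ and $\boxtimes$, (R1) is clear and (R2) is Proposition~\ref{prop:limits}. The morphism $\iota_z+\iota_{z'}$ is a summand with support $(z,z')$. By distributivity, $\iota_z\boxtimes\iota_{z'}$ is a summand with support $z\boxtimes z'$. These formulas give (R3).

From now on, $F:\Ch^{n+1}\to\Ch$ is regular.

\subsection{Final coalgebras}

Put $F^0(\bar A,Z)=Z$ and $F^{k+1}(\bar A,Z)=F(\bar A,F^k(\bar A,Z))$, and let $T_k(\bar A)=F^k(\bar A,I)$. These functors are regular. For $l\ge k$ we have $T_l(\bar A)=F^k(\bar A,T_{l-k}(\bar A))$, and the morphisms
\[ t_{l,k}=F^k(\id,\diamond):T_l(\bar A)\to T_k(\bar A) \]
form a chain. Let $(\pi_k:T(\bar A)\to T_k(\bar A))_k$ be its limit in $\VV$.

By (R2) and Proposition~\ref{prop:limits}, both this cone and its image under $F(\bar A,-)$ are limits in $\Ch$. Recall the dual of Ad\'amek's theorem~\cite{adamek}: if an endofunctor preserves the limit of the chain obtained by iterating it on the terminal object, then that limit is a final coalgebra. So $T(\bar A)$ is a final coalgebra in $\Ch$, and we take $\nu F=T$. Its structure map is the isomorphism of $\VV$ determined by $\pi_{k+1}=F(\id,\pi_k)\circ\unfold$.

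Finality makes $T$ a functor, and induction on $k$ gives
\begin{equation}\label{eq:nat}
\pi_k\circ T(\bar f)=T_k(\bar f)\circ\pi_k.\tag{N}
\end{equation}
This proves (R1). Property (R2) holds because each $T_k$ satisfies it and limits commute with limits.

For (R3), let $\bar m:\bar B\to\bar A$ be a tuple of summands. By (N), the range of $T(\bar m)^*$ contains the range of every $\pi_k^*$ in $T(\bar B)$. The range of a normal $*$-homomorphism is closed, so $T(\bar m)$ is a summand.

\begin{lemma}\label{lem:support}
Let $s_k=\supp(T_k(\bar m))$. Each $\pi_k^*(s_k)$ is central in $T(\bar A)$, and
\[ \supp(T(\bar m))=\bigwedge_k\pi_k^*(s_k). \]
\end{lemma}
\begin{proof}
Fix $l\ge k$ and put $Z=T_{l-k}(\bar A)$. The squares $\id\circ m_i=m_i\circ\id$ and $\diamond\circ\id_Z=\id_I\circ\diamond$ are exact. Applying $F^k$ to them gives
\[ t_{l,k}^*(s_k)=\supp(F^k(\bar m,\id_Z)), \]
which is central in $T_l(\bar A)$. So $\pi_k^*(s_k)$ commutes with the range of every $\pi_l^*$, and it is central by density.

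Let $s$ be the infimum in the statement. By (N), $T(\bar m)^*$ sends every $\pi_k^*(s_k)$ to $1$, and by normality it sends $s$ to $1$. Conversely, the map $a\mapsto s\pi_k^*(a)$ vanishes on the kernel of $T_k(\bar m)^*$. It thus factors through a normal $*$-homomorphism $T_k(\bar B)\to sT(\bar A)$. These homomorphisms are compatible, since the $T_k(\bar m)^*$ are surjective. They induce a normal $*$-homomorphism $r:T(\bar B)\to sT(\bar A)$, and by density $r(T(\bar m)^*a)=sa$ for all $a$. Hence the kernel of $T(\bar m)^*$ is $(1-s)T(\bar A)$.\qed
\end{proof}

Now let $\bar f\circ\bar m=\bar m'\circ\bar f'$ be a tuple of exact squares, and put $s_k'=\supp(T_k(\bar m'))$. By (N) and the regularity of $T_k$,
\[ T(\bar f)^*(\pi_k^*(s_k'))=\pi_k^*(T_k(\bar f)^*(s_k'))=\pi_k^*(s_k). \]
Normal $*$-homomorphisms preserve infima of projections. By Lemma~\ref{lem:support}, the image of the squares under $T$ is exact. Thus $\nu F$ is regular.

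\subsection{Initial algebras}

Fix $\bar A$, write $T$ for $T(\bar A)$, and write $F$ for $F(\bar A,-)$. For a central projection $z\in T$, define
\[ \Phi(z)=\supp(\fold\circ F(\iota_z))=\unfold^*(\supp(F(\iota_z))). \]
This makes sense by (R3). If $z\le z'$, then $\iota_z$ factors through $\iota_{z'}$, so $\Phi$ is monotone. Put $z_0=0$ and $z_{\alpha+1}=\Phi(z_\alpha)$, and take suprema at limit ordinals. This sequence is increasing, so it is eventually constant, with value $w=w(\bar A)$.

Let $P_\alpha=z_\alpha T$, with inclusions $\iota_\alpha:P_\alpha\to T$ and $i_\alpha:P_\alpha\to P_{\alpha+1}$. By the definition of $\Phi$, there are isomorphisms $\varphi_\alpha:F(P_\alpha)\to P_{\alpha+1}$ in $\VV$ with $\iota_{\alpha+1}\circ\varphi_\alpha=\fold\circ F(\iota_\alpha)$. Put $c_\alpha=\varphi_\alpha^{-1}\circ i_\alpha$. Then $F(\iota_\alpha)\circ c_\alpha=\unfold\circ\iota_\alpha$, so $\iota_\alpha$ is a coalgebra morphism. Every $F(\iota_\beta)$ is a summand and hence monic. It follows that all inclusions $P_\alpha\to P_\beta$ are coalgebra morphisms, and that $c_{\alpha+1}=F(i_\alpha)\circ\varphi_\alpha^{-1}$.

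Let $a:F(B)\to B$ be any channel. We show by induction on $\alpha$ that exactly one channel $h_\alpha:P_\alpha\to B$ satisfies
\[ h_\alpha=a\circ F(h_\alpha)\circ c_\alpha . \]
Note that a solution restricts to a solution at every earlier stage.
\begin{itemize}
\item The case $\alpha=0$ holds because $P_0=0$ is initial.
\item At $\alpha+1$, the equation reads $h=a\circ F(h\circ i_\alpha)\circ\varphi_\alpha^{-1}$. A solution must therefore be $h=a\circ F(h_\alpha)\circ\varphi_\alpha^{-1}$. This $h$ satisfies $h\circ i_\alpha=h_\alpha$, so it is a solution.
\item At a limit $\lambda$, the algebra $P_\lambda$ is the direct product of the algebras $(z_{\alpha+1}-z_\alpha)T$ for $\alpha<\lambda$. The $h_\alpha$ are compatible by uniqueness, so they are the restrictions of a unique channel out of $P_\lambda$. A channel out of $P_\lambda$ is a solution if and only if all its restrictions are.
\end{itemize}
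Once $z_\alpha=w$, the map $c_\alpha$ is invertible, and solutions are precisely the algebra morphisms out of $c_\alpha^{-1}$. So $\mu F(\bar A)=wT$ is an initial algebra in $\Ch$. Its inclusion into $T$ is a summand which commutes with $\fold$ and $\unfold$.

\subsection{Regularity of $\mu F$}

We restore the parameters to the notation. The point is that the projection $w$ is natural in them.

\begin{lemma}\label{lem:natural}
If $\bar f:\bar A\to\bar A'$ lies in $\VV^n$, then $T(\bar f)^*(w(\bar A'))=w(\bar A)$.
\end{lemma}
\begin{proof}
We prove $T(\bar f)^*(z_\alpha')=z_\alpha$ by induction on $\alpha$, where primes refer to $\bar A'$. The zero and limit cases follow from normality. If the equation holds at $\alpha$, then $T(\bar f)$ restricts to a morphism $g:P_\alpha\to P_\alpha'$ of $\VV$, and the square $T(\bar f)\circ\iota_\alpha=\iota_\alpha'\circ g$ is exact. So are the squares $f_i\circ\id=\id\circ f_i$. By (R3),
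\[ F(\bar f,T(\bar f))^*\big(\supp(F(\id,\iota_\alpha'))\big)=\supp(F(\id,\iota_\alpha)). \]
Apply $\unfold^*$ and use $\unfold\circ T(\bar f)=F(\bar f,T(\bar f))\circ\unfold$. This gives the equation at $\alpha+1$.\qed
\end{proof}

By Lemma~\ref{lem:natural}, $T(\bar f)$ restricts to a morphism $\mu F(\bar A)\to\mu F(\bar A')$ of $\VV$. This restriction commutes with $\fold$, as one sees by composing with the monic inclusion into $T(\bar A')$. By initiality it equals $\mu F(\bar f)$, which proves (R1).

For (R2), let $\bar A$ be the limit of a chain $(\bar A_j)_j$, and consider a compatible family of normal $*$-homomorphisms $w(\bar A_j)T(\bar A_j)\to C$. Extend each of them by zero to $T(\bar A_j)$. The extensions are compatible by Lemma~\ref{lem:natural}, so they induce a unique normal $*$-homomorphism $T(\bar A)\to C$. By the same lemma it sends $w(\bar A)$ to $1$. It thus factors uniquely through $w(\bar A)T(\bar A)$, as required.

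For (R3), let $\bar m:\bar B\to\bar A$ be a tuple of summands. Then $\mu F(\bar m)^*$ is the restriction of the surjection $T(\bar m)^*$ to $w(\bar A)T(\bar A)$, and it is onto $w(\bar B)T(\bar B)$. So $\mu F(\bar m)$ is a summand with support
\[ w(\bar A)\cdot\supp(T(\bar m)). \]
In the image of a tuple of exact squares, the first factor is preserved by Lemma~\ref{lem:natural} and the second by the regularity of $T$. Hence $\mu F$ is regular.\qed

\section{Proof of Theorem~\ref{thm:bigstep}}\label{app:bigstep}

Applying Theorem~\ref{thm:sound} repeatedly shows that $\sem{\mathcal C}$ dominates every finite partial sum. For the converse we use finitary approximants, as in~\cite{psv,pprz}.

Add strict statements $\bar z=f^n(\bar x)$ for $n\in\mathbb N$, and let $M^n$ be $M$ with every call given the index $n$. A call to $f^{n+1}$ reduces to $M_f^n$ and denotes $\sem{M_f^n}$. A call to $f^0$ has no reduction and denotes $0$. These denotations are the Kleene iterates of the procedure equations. For $\mathcal C=(M\mid H\mid\rho)$ and $\mathcal C^n=(M^n\mid H\mid\rho)$, Scott-continuity therefore gives
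\[ \sem{\mathcal C}=\bigvee_n\sem{\mathcal C^n}. \]
Soundness holds, with the same proof, for every indexed configuration which has a successor.

Define the \emph{weight} of an indexed term to be the sum of the weights of its statements. A lazy statement or a call to $f^0$ has weight $1$. A call to $f^{n+1}$ weighs one more than $M_f^n$. A strict $\kw{case}$ weighs two more than its two branches together. The rules (suspend), (call) and (branch) decrease the weight of the term component. The rule (force) leaves it unchanged, and by Theorem~\ref{thm:productive} it cannot be applied infinitely often in a row. So $\mathcal C^n$ has no infinite reduction sequence, and its reduction tree is finite by K\"onig's lemma.

By soundness, $\sem{\mathcal C^n}$ is the sum of the denotations of the leaves. A leaf is terminal, or it begins with a call to some $f^0$ and denotes $0$. Erasing indices maps the paths to terminal leaves injectively into $\Run(\mathcal C)$, and it preserves their endpoints. Hence $\sem{\mathcal C^n}$ is one of the finite partial sums. Taking the supremum over $n$ completes the proof.\qed

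\section{Proof of Theorem~\ref{thm:fa}}\label{app:fa}

If $\sem M=\sem N$, then $\sem{M;T}=\sem{N;T}$, and Theorem~\ref{thm:adequacy} applies. For the converse we show that finite observations are dense at every type.

For closed $A$, define finite-dimensional $*$-subalgebras $L^n_A\subseteq\sem A$ by $L_A^0=\mathbb C1$ and
\begin{align*}
L^{n+1}_I&=\mathbb C,&L^{n+1}_{A+B}&=L^n_A+L^n_B,\\
L^{n+1}_{\qbit}&=M_2(\mathbb C),&L^{n+1}_{A\otimes B}&=\mathrm{span}\{a\boxtimes b\mid a\in L^n_A,\ b\in L^n_B\},\\
&&L^{n+1}_{\sigma X.A}&=\unfold^*\big(L^n_{A[\sigma X.A/X]}\big).
\end{align*}
They increase with $n$. Let $O_A$ be the closure of their union, and let $e_A:\sem A\to O_A$ be the morphism of $\VV$ for which $e_A^*$ is the inclusion.

\begin{lemma}\label{lem:dense}
For every closed type, $O_A=\sem A$.
\end{lemma}
\begin{proof}
We prove the following by induction on $\Theta\vdash A$: for all closed types $\bar C$, the range of $\big(\sem{\Theta\vdash A}(e_{\bar C})\big)^*$ lies in $O_{A[\bar C/\Theta]}$. The lemma is the case where $\Theta$ is empty. The cases of variables, constants, sums and tensors follow from the definition and normality.

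For $\sigma X.A$, put $F=\sem{\Theta,X\vdash A}$ and $D=(\sigma X.A)[\bar C/\Theta]$. The induction hypothesis for $A$ and the types $(\bar C,D)$ shows that the range of $(F(e_{\bar C},e_D)\circ\unfold)^*$ lies in $O_D$. Hence
\[ F(e_{\bar C},e_D)\circ\unfold=c\circ e_D \]
for some morphism $c:O_D\to F(O_{\bar C},O_D)$ of $\VV$. In other words, $e_D$ is a morphism of $F(O_{\bar C},-)$-coalgebras from $d=F(e_{\bar C},\id)\circ\unfold$ to $c$. Let $h:O_D\to\nu F(O_{\bar C})$ be the unique morphism from $c$ to the final coalgebra.

By naturality of $\unfold$, the map $g=\sigma F(e_{\bar C})$ is also a coalgebra morphism out of $d$. Let $j:\sigma F(O_{\bar C})\to\nu F(O_{\bar C})$ be the identity if $\sigma=\nu$, and the summand of Theorem~\ref{thm:fix} if $\sigma=\mu$. Finality gives $j\circ g=h\circ e_D$. Since $j^*$ is surjective, the range of $g^*$ equals that of $e_D^*h^*$, which lies in $O_D$.\qed
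\end{proof}

Call $\sem E^*(1,0)$ the \emph{effect} of a lazy term $\jd{x:A}{E}{b:\bit}$, and say that $E$ accepts when it returns $\kw{left}$. By induction on $n$, each $L^n_A$ is spanned by effects. The element $1$ is obtained by discarding and accepting. At $\qbit$, a unitary followed by a measurement gives any projection of rank one. At a sum, test one branch and reject in the other. At a tensor, test both components and accept if both accept. At a fixpoint type, unfold and test.

Given such an $E$, let $T$ run $E$ and then branch on $b$. In the left branch $T$ discards its variable and stops. In the right branch it discards its variable and calls a procedure whose body only calls itself. By adequacy, $\Halt(M;T)$ is the value of $\sem M^*$ at the effect of $E$, and likewise for $N$. If these probabilities always agree, then the normal functionals $\sem M^*$ and $\sem N^*$ agree on every $L_A^n$. By Lemma~\ref{lem:dense} they are equal.\qed

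\end{document}
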